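\documentclass[11pt,leqno,a4paper]{article}
\usepackage[top=2.6cm,bottom=2.6cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{An exact solvability criterion and the critical mass for\\ the heat equation with a superlinear source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujishima and Ioku showed that the integral of $F(u_0)^{-N/2}$, where $F(s)=\int_s^\infty du/f(u)$, governs the local solvability of $\partial_tu=\Delta u+f(u)$. We sharpen their theorem to an exact criterion. For every initial function in a scale critical Morrey class, we express the critical value of the factor $\lambda$ in the source $\lambda f(u)$ through the blow-up limits of the initial function, with no loss of constants. This yields the exact amount of the invariant integral that may concentrate, and the best constant in the existence time. Both depend on $f$ only through the limit of $f'F$. We also bound the critical mass explicitly from both sides. For $f(u)=e^u$ in the plane it lies between $23.40$ and $8\pi$, and it is not $8\pi$.
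\end{abstract}

\section{Introduction}
Let $N\ge1$ and $Q_T:=\R^N\times(0,T)$. Our subject is the local in time solvability of
\begin{equation}\label{P}
\partial_tu=\Delta u+f(u)\quad\mbox{in }Q_T,\qquad u(\cdot,0)=u_0\ge0\quad\mbox{in }\R^N,
\end{equation}
where $u_0$ is measurable and may be unbounded. Following Fujishima and Ioku \cite{FI}, we always assume that $f\in C^1([0,\infty))$, that
$$
f(s)>0,\qquad f'(s)>0,\qquad F(s):=\int_s^\infty\frac{du}{f(u)}<\infty\qquad(s>0),
$$
and that the finite limit $A:=\lim_{s\to\infty}f'(s)F(s)$ exists. Then $A\ge1$ by \cite[Remark~1.1]{FI}. For example, $A=p/(p-1)$ for $u^p$, and $A=1$ for $e^u$ and $e^{u^2}$.

A \emph{solution} in $Q_T$ is a measurable function $u\ge0$, finite almost everywhere, such that
$$
u=e^{t\Delta}u_0+\cG[f(u)]\quad\mbox{a.e. in }Q_T,\qquad \cG[k](t):=\int_0^te^{(t-s)\Delta}k(s)\,ds .
$$
We call it \emph{classical} if it is bounded on $\R^N\times(t_0,T)$ for every $t_0>0$, in which case $u\in C^{2,1}(Q_T)$. We write $\|v\|_{ul,\rho}:=\sup_y\int_{B_\rho(y)}|v|\,dx$. The space $L^1_{ul}$ consists of the functions for which this norm is finite, and $\mathcal L^1_{ul}$ is the closure in $L^1_{ul}$ of the bounded uniformly continuous functions.

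For $f(u)=u^p$, Weissler \cite{W1} identified $L^{N(p-1)/2}$ as the critical space. The main theorem of \cite{FI} extends this to general $f$. Under the condition
\begin{equation}\label{onesided}
f'(s)F(s)\le A\quad\mbox{for all large }s,
\end{equation}
it gives a local classical solution in two cases:
\begin{itemize}
\item (subcritical) $F(u_0)^{-r}\in L^1_{ul}$ with $r>N/2$ and $r\ge A-1$, where it also bounds the existence time from below up to unspecified constants;
\item (critical) $F(u_0)^{-N/2}\in\mathcal L^1_{ul}$ and $A<1+N/2$.
\end{itemize}
It is also shown in \cite{FI} that $r<N/2$ does not suffice. Miyamoto and Suzuki \cite{MS} removed \eqref{onesided} for $r>A-1$ and studied $A=1+N/2$; see also \cite{GM}. For convex $f$ with $A<1+N/2$, Fujishima, Hisa, Ishige and Laister \cite{FHIL} proved that the singularity $F^{-1}(c|x|^2)$ admits a solution for large $c$ and none for small $c$. We refer to \cite{LRSV,FHL} for Lebesgue and Orlicz spaces, and to \cite{BP,KY,HI,T} for finer conditions in the power case. Apart from the duality criterion of Baras and Pierre \cite{BP} for convex sources, exact thresholds seem to be known only for particular profiles, as in \cite{HM,H}. In particular, these works do not say how much of the invariant integral $\int F(u_0)^{-N/2}dx$ may concentrate; the critical case of \cite{FI} allows none.

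The aim of this paper is to obtain the theorem of \cite{FI} with exact constants. In place of the quasi-scaling used there we take an affine scaling, familiar from the theory of regular variation \cite{BGT}:
\begin{equation}\label{scale}
u^{y,\mu}(x,t):=\frac{u(y+\mu x,\mu^2t)-s_\mu}{d_\mu},\qquad s_\mu:=F^{-1}(\mu^2),\quad d_\mu:=\mu^2f(s_\mu).
\end{equation}
Put $a:=A-1$. As $\mu\to0$, this scaling turns \eqref{P} into the model equation
\begin{equation}\label{M}
\partial_tZ=\Delta Z+g(Z),\qquad g(z):=\begin{cases}(1+az)_+^{A/a}&\mbox{if }a>0,\\ e^z&\mbox{if }a=0.\end{cases}
\end{equation}
Let $G(z):=\int_z^\infty d\xi/g(\xi)$, which equals $(1+az)_+^{-1/a}$ or $e^{-z}$. Its inverse on $(0,\infty)$ is $E(\tau):=\int_\tau^1\xi^{-A}d\xi$.

We call $z:Q_1\to\R$ a \emph{tangent} of $u_0$ if it is the locally uniform limit in $Q_1$ of $(e^{t\Delta}u_0)^{y_n,\mu_n}$ for some $y_n\in\R^N$ and $\mu_n\to0$. Tangents solve the linear heat equation. We set
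\begin{align*}
\Lambda(z)&:=\sup\{\lambda\ge0:\ Z=z+\lambda\cG[g(Z)]\mbox{ has an a.e. finite solution in }Q_1\},\\
\lambda_*(u_0)&:=\inf\{\Lambda(z):\ z\mbox{ is a tangent of }u_0\},\qquad\inf\emptyset:=\infty .
\end{align*}

\begin{Theorem}[Exact criterion]\label{T1}
Suppose that $u_0\ge0$ satisfies
\begin{equation}\label{morrey}
\sup_{0<\rho<1}\rho^{2\sigma-N}\|F(u_0)^{-\sigma}\|_{ul,\rho}<\infty\quad\mbox{for some }\sigma>A-1,
\end{equation}
and consider problem \eqref{P} with the source $\lambda f(u)$.
\begin{itemize}
\item[\rm(i)] If $0<\lambda<\lambda_*(u_0)$, there is a classical solution in $Q_T$ for some $T>0$.
\item[\rm(ii)] If $\lambda>\lambda_*(u_0)$, there is no solution in $Q_T$ for any $T>0$.
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
(a) Condition \eqref{morrey} holds if $F(u_0)^{-r}\in L^1_{ul}$ with $r\ge N/2$ and $r>A-1$. For $A<1+N/2$ it also holds if $F(u_0(x))\ge c\min\{|x|^2,1\}$. For radially nonincreasing data and $1<A<1+N/2$ it is necessary for solvability (Remark~\ref{R4}), so it is no restriction there.

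(b) The theorem is false for $\sigma=A-1$. For $f(u)=u^{1+2/N}$ some $u_0\in L^1(\R^N)$ admits no solution \cite{BP,HI}. Since $t^{N/2}\|e^{t\Delta}u_0\|_\infty\to0$, its only tangent is $z\equiv-1/a$, and so $\lambda_*(u_0)=\infty$.
\end{Remark}

We now turn to the integrals of \cite{FI}. Let $\cD$ be the set of continuous functions $\phi:\R^N\to(0,\infty)$ that tend to infinity as $|x|\to\infty$ and grow at most polynomially. Let $T(\phi)\in(0,\infty]$ be the blow-up time of the solution of \eqref{M} with $G(Z(0))=\phi$. Define
$$
m_r=m_r(N,A):=\inf\Big\{\int_{\R^N}\phi^{-r}dx:\ \phi\in\cD,\ T(\phi)\le1\Big\},\qquad m_*:=m_{N/2}.
$$
By scaling, $m_*$ is the infimum of the invariant integral over all $\phi\in\cD$ that lead to blow-up. We measure concentration by
$$
\kappa(u_0):=\lim_{\rho\to0}\|F(u_0)^{-N/2}\|_{ul,\rho}.
$$

\begin{Theorem}[Critical mass]\label{T2}\mbox{}
\begin{itemize}
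\item[\rm(i)] If $A<1+N/2$ and $\kappa(u_0)<m_*$, then \eqref{P} has a local in time classical solution.
\item[\rm(ii)] For every $A$ there is $u_0$ with $\kappa(u_0)=m_*$ for which \eqref{P} has no local in time solution. If $A\ge1+N/2$, it can be chosen with $F(u_0)^{-N/2}\in\mathcal L^1_{ul}$.
\end{itemize}
\end{Theorem}

The critical case of \cite{FI,MS} has $\kappa(u_0)=0$. Part (ii) shows that their restriction $A<1+N/2$ is necessary for every $f$. Moreover, the function in (ii) satisfies $F(u_0)^{-r}\in L^1_{ul}$ for all $r\le N/2$, and no one-sided condition on $f'F$ is needed.

\begin{Theorem}[Best constant in the existence time]\label{T3}
Let $r\ge N/2$.
\begin{itemize}
\item[\rm(i)] Suppose that $r>A-1$, or that $r=A-1>N/2$ and \eqref{onesided} holds. For each $m\in(0,m_r)$ there is $\epsilon>0$ such that \eqref{P} has a classical solution in $Q_T$ whenever, for some $\rho>0$,
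\begin{equation}\label{time}
T\le\epsilon\min\{1,\rho^2\}\quad\mbox{and}\quad T^{r-\frac N2}\|F(u_0)^{-r}\|_{ul,\rho}\le m .
\end{equation}
\item[\rm(ii)] For each $m>m_r$ and every small $T>0$ there is a continuous $u_0\ge1$, equal to $1$ outside a compact set, such that \eqref{P} has no solution in $Q_T$ and
$$
T^{r-\frac N2}\int_{\R^N}\big(F(u_0)^{-r}-F(1)^{-r}\big)\,dx\le m .
$$
\end{itemize}
\end{Theorem}

Taking $\rho^2=T/\epsilon$ in (ii), we see that (i) fails for every $m>m_r$. The next result locates the constants. Let $R$ be the positive radial $H^1$ solution of $\Delta R-R+R^{1+4/N}=0$.

\begin{Theorem}\label{T4}
Put $D:=1-\frac{2A}{N+2}$. If $D\le0$, then $m_*=0$. If $D>0$, then
\begin{equation}\label{bounds}
\Big(\frac8N\Big)^{\frac N2}\|R\|_2^2\;D^{\frac N2}\ \le\ m_*\ <\ (4\pi)^{\frac N2}\Big(1+\frac2N\Big)^{\frac{N(N+2)}4}D^{\frac N2}.
\end{equation}
For $r>N/2$ and $r\ge A-1$,
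\begin{equation}\label{boundsr}
(4\pi)^{\frac N2}\Big(1-\frac N{2r}\Big)^r\le m_r\le(4\pi)^{\frac N2}\Big(1+\frac1r\Big)^{\frac{N(r+1)}2}.
\end{equation}
\end{Theorem}

\begin{Remark}\rm
The ratio of the two bounds in \eqref{bounds} does not depend on $A$. It is below $1.06$ for $N=1$ and below $1.08$ for $N=2$, and its upper limit as $N\to\infty$ is at most $\sqrt{e/2}<1.17$ (Remark~\ref{R5}). For $N=2$ and $A=1$ we get
$$
23.40\approx2\|R\|_2^2\le m_*<8\pi\approx25.13 .
$$
Thus the mass $8\pi$ of the stationary solutions of $\partial_tu=\Delta u+e^u$ is not the threshold. We do not have a closed formula for $m_*$, and Theorem~\ref{T1} does not decide the case $\lambda=\lambda_*(u_0)$.
\end{Remark}

Let us describe the method. The idea of testing data by their limit profiles is borrowed from concentration compactness; compare \cite{RuS,GKP}. The difficulty is that $u_0$ may be large at infinitely many scales, and a limit of rescaled solutions need not be the minimal solution of the model problem. We therefore pass to the limit only in finitely many Picard iterates. They obey a bound that is uniform over all tangents, which we obtain by a concave transformation of the kind introduced in \cite{BCMR,BC}. The arithmetic mean of many iterates is then almost a supersolution, and a small correction makes it one.

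Section~\ref{S2} collects the tools. Existence is proved in Section~\ref{S3} and nonexistence in Section~\ref{S4}. Section~\ref{S5} contains the proof of Theorem~\ref{T4}, and Section~\ref{S6} treats $u^p+u^q$ and $e^{u^2}$.

\section{Preliminaries}\label{S2}
A \emph{supersolution} satisfies the integral equation with $\ge$ in place of $=$. By monotone iteration, an a.e. finite supersolution lies above a solution; see \cite[Lemma~2.2]{FHIL}. We also use the estimate \cite[Lemma~2.1]{FI}
\begin{equation}\label{smooth}
\|e^{t\Delta}v\|_\infty\le Ct^{-N/2}\|v\|_{ul,\rho}\qquad(0<t\le\rho^2).
\end{equation}
For smooth $u>0$ and $\tau=F(u)$, differentiation gives
\begin{equation}\label{tauid}
\partial_tu-\Delta u-\lambda f(u)=-f(u)\Big[\partial_t\tau-\Delta\tau+f'(u)F(u)\frac{|\nabla\tau|^2}\tau+\lambda\Big].
\end{equation}
Since $g'G=A$, the substitution $\tau=G(Z)$ transforms $\partial_tZ=\Delta Z+\lambda g(Z)$ into
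\begin{equation}\label{tau}
\partial_t\tau=\Delta\tau-A\frac{|\nabla\tau|^2}\tau-\lambda .
\end{equation}
Dividing $\tau$ by $\lambda$, we see that the solution of \eqref{tau} with $\tau(0)=\phi\in\cD$ has existence time $T(\phi/\lambda)$. The function $g$ is Lipschitz on each half-line $(-\infty,L]$, and $E(\phi)$ is bounded above and grows at most logarithmically. Hence the usual local theory and comparison principle apply, and $Z$ is the increasing limit of its Picard iterates. For $\lambda=1$ we have $\inf\phi-t\le\tau\le e^{t\Delta}\phi-t$. By interior estimates for $Z$, the derivatives of $\tau$ in \eqref{tau} grow at most polynomially for $0<t<T(\phi)$.

Put $h:=f\circ F^{-1}$, so that $(F^{-1})'=-h$, and let
$$
\varphi(s):=\int_1^{\max\{s,1\}}\frac A{F(\xi)}\,d\xi .
$$
The rescaled functions are
$$
F_\mu(z):=\frac{F(s_\mu+d_\mu z)}{\mu^2},\quad f_\mu(z):=\frac{f(s_\mu+d_\mu z)}{f(s_\mu)},\quad\varphi_\mu(z):=\frac{\varphi(s_\mu+d_\mu z)}{f(s_\mu)},\quad E_\mu:=F_\mu^{-1}.
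$$
The scaling \eqref{scale} commutes with the heat flow and replaces the source $f$ by $f_\mu$.

\begin{Lemma}\label{L1}\mbox{}
\begin{itemize}
\item[\rm(i)] If $B>A$, then $h(\tau)\le\max\{1,(\xi/\tau)^B\}h(\xi)$ for all small $\tau,\xi>0$.
\item[\rm(ii)] The function $\varphi$ is convex, $\varphi(s)/f(s)\to1$ as $s\to\infty$, and $\varphi\le C_0f$ for some $C_0$.
\item[\rm(iii)] $E_\mu\to E$ locally uniformly as $\mu\to0$. If $\mu_n\to0$, $s_{\mu_n}+d_{\mu_n}z_n\ge0$ and $z_n\to z\in[-\infty,\infty]$, then $F_{\mu_n}(z_n)\to G(z)$, and both $f_{\mu_n}(z_n)$ and $\varphi_{\mu_n}(z_n)$ tend to $g(z)$.
\item[\rm(iv)] $d_\mu/s_\mu\to a$ as $\mu\to0$. In particular, every tangent satisfies $1+az\ge0$.
\end{itemize}
\end{Lemma}
\pf{Proof} The function $h$ decreases, and $\tau h'(\tau)/h(\tau)=-(f'F)(F^{-1}(\tau))\to-A$ as $\tau\to0$. This gives (i). It also shows that $h(\mu^2\tau)/h(\mu^2)\to\tau^{-A}=g(E(\tau))$ locally uniformly. Assertions (ii) and (iv) follow from l'H\^opital's rule, because $\varphi'=A/F$ increases on $(1,\infty)$ and $(fF)'\to a$. Finally,
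$$
E_\mu(\tau)=\int_\tau^1\frac{h(\mu^2\xi)}{h(\mu^2)}\,d\xi .
$$
This proves (iii) when $z$ is in the range of $E$. The other values of $z$ follow by monotonicity.\qed

\medskip
The next lemma is a variant of the supersolutions used in \cite{RS,FI,MS}.

\begin{Lemma}\label{L2}
Let $r>0$, $f'F\le r+1$ on $[s_1,\infty)$ and $0<b\le F(s_1)$. For $F(u_0)^{-r}\in L^1_{ul}$ put
\begin{equation}\label{psi}
\psi:=\big(e^{t\Delta}[\min\{F(u_0),b\}^{-r}]\big)^{-1/r},\qquad\gamma(t):=1-\int_0^t\|1/\psi(s)\|_\infty\,ds .
\end{equation}
Then $F(e^{t\Delta}u_0)\ge\psi$. If $\gamma(T)>0$, then $F^{-1}(\gamma\psi)$ is a supersolution of \eqref{P} in $Q_T$. For $r\ge a$ the same holds for \eqref{M}, with $G$ in place of $F$ and $b=\infty$.
\end{Lemma}
\pf{Proof} The function $F^{-r}$ is convex on $[s_1,\infty)$. The first assertion is Jensen's inequality for $\max\{u_0,F^{-1}(b)\}$. As $\psi^{-r}$ solves the heat equation, $\tau:=\gamma\psi$ satisfies
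$$
\partial_t\tau-\Delta\tau+(r+1)|\nabla\tau|^2/\tau=\gamma'\psi\le-1 .
$$
By \eqref{tauid}, $\bar u:=F^{-1}(\tau)\ge s_1$ satisfies $\partial_t\bar u\ge\Delta\bar u+f(\bar u)$. Integrate this from time $t'>0$, use $\bar u(t')\ge e^{t'\Delta}u_0$, and let $t'\to0$. The proof for \eqref{M} is identical.\qed

\begin{Lemma}\label{L3}
Let $z$ solve the heat equation in $Q_T$ with $1+az\ge0$, and let $0<\lambda<\lambda'$. Suppose that an a.e. finite function $Z$ satisfies $Z\ge z+\lambda'\cG[g(Z)]$ in $Q_T$. Then the iterates
\begin{equation}\label{iter}
Z_0:=z,\qquad Z_{j+1}:=z+\lambda\cG[g(Z_j)]
\end{equation}
satisfy $Z_j\le E(\theta G(z))$ in $Q_T$, where $\theta:=1-\lambda/\lambda'$.
\end{Lemma}
\pf{Proof} If $1+az$ has a zero, it vanishes identically by the strong maximum principle and Widder's uniqueness theorem. Then $Z_j=z=-1/a=E(\infty)$. So let $1+az>0$, and put
$$
H(p,q):=E\big((1-\theta)G(p)+\theta G(q)\big).
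$$
For $a=0$ this is $-\log((1-\theta)e^{-p}+\theta e^{-q})$. For $a>0$, the function $1+aH$ is a power mean of order $-1/a$ of $1+ap$ and $1+aq$. In both cases $H$ is concave and increasing, and
$$
\partial_pH=(1-\theta)g(H)/g(p),\qquad q\le H\le p\quad\mbox{for }p\ge q.
$$
Let $k$ be bounded with $0\le k\le\lambda'g(Z)$, and put $p:=z+\cG[k]\le Z$ and $w:=H(p,z)-z$. Then $0\le w\le\cG[k]\le Ct$. By concavity,
$$
(\partial_t-\Delta)w\ge\partial_pH(p,z)k\ge\partial_pH(Z,z)k\quad\mbox{a.e.}
$$
The maximum principle gives $H(Z,z)-z\ge w\ge\cG[\partial_pH(Z,z)k]$. Letting $k$ increase to $\lambda'g(Z)$, we obtain
$$
H(Z,z)\ge z+\lambda\cG[g(H(Z,z))].
$$
By induction, $Z_j\le H(Z,z)\le E(\theta G(z))$ a.e. The bound $Z_j\le E(\theta G(z))$ then holds everywhere, since $Z_j$ is lower semicontinuous.\qed

\section{Existence of solutions for problem \eqref{P}}\label{S3}
We work with sequences in order to treat all the theorems together. Let $T_n\to0$ and $u_{0,n}\ge0$. A \emph{tangent of the sequence} $(u_{0,n},T_n)$ is a finite, locally uniform limit in $Q_1$ of $(e^{t\Delta}u_{0,n})^{y_n,\mu_n}$ along a subsequence, where $\mu_n^2\le T_n$. Lemma~\ref{L1}(iv) applies to these tangents as well.

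\begin{Proposition}\label{P3}
Suppose that for some $\sigma>a$ and $C>0$,
\begin{equation}\label{morreyn}
\|e^{t\Delta}F(u_{0,n})^{-\sigma}\|_\infty\le Ct^{-\sigma}\qquad(0<t\le T_n,\ n\ge1).
\end{equation}
Let $0<\lambda<\inf\Lambda(z)$, the infimum being taken over the tangents of the sequence. Then for all large $n$, problem \eqref{P} with source $\lambda f$ and initial function $u_{0,n}$ has a classical solution in $Q_{T_n}$.
\end{Proposition}

\pf{Proof} By Jensen's inequality we may assume $\sigma\le A$. Fix $B\in(A,\sigma+1)$ and put $\beta:=\sigma+1-B\in(0,1)$. Throughout, $n$ is large and $0<t\le T_n$. Define $\psi$ by \eqref{psi} with $u_0=u_{0,n}$, $r=\sigma$ and $b=T_n$, and let $P_0:=e^{t\Delta}u_{0,n}$. For some $M\ge1$ independent of $n$ we have
\begin{equation}\label{psibd}
t/M\le\psi\le T_n,\qquad P_0\le F^{-1}(\psi).
\end{equation}

\noindent\emph{Step 1. Two estimates.} We claim that if $0<t'\le t$ and $t/M\le\xi\le\psi(x,t)$, then
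\begin{equation}\label{memory}
\int_0^{t'}[e^{(t-s)\Delta}h(\psi(s))](x)\,ds\le C\,\xi h(\xi)\,(t'/\xi)^\beta .
\end{equation}
Indeed, Lemma~\ref{L1}(i) and \eqref{psibd} give
$$
h(\psi(s))\le h(\xi)\big[1+\xi^B(M/s)^{B-\sigma}\psi(s)^{-\sigma}\big],
$$
and $[e^{(t-s)\Delta}\psi(s)^{-\sigma}](x)=\psi(x,t)^{-\sigma}\le\xi^{-\sigma}$. The integral is therefore at most $h(\xi)[t'+C\xi^{1-\beta}(t')^\beta]$. As $t'\le M\xi$, the claim follows. Choosing $t'=t$ and $\xi=\psi(x,t)$, we get
\begin{equation}\label{duh}
\cG[h(\psi)]\le C(t/\psi)^\beta\psi h(\psi)\le C_1\psi h(\psi).
\end{equation}
Moreover, since $h$ decreases,
\begin{equation}\label{gap}
F^{-1}(\nu\psi/2)-F^{-1}(\nu\psi)\ge\tfrac\nu2\,\psi h(\psi)\qquad(0<\nu\le1).
\end{equation}

\noindent\emph{Step 2. The Picard iterates.} Fix $\lambda<\lambda_1<\lambda_2<\inf\Lambda(z)$, and put $\theta:=1-\lambda_1/\lambda_2$ and $c:=\theta/2$. Define
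$$
P_{j+1}:=P_0+\lambda_1\cG[\varphi(P_j)].
$$
We show by induction that for each $j$ and all $n$ large enough, depending on $j$,
\begin{equation}\label{claim}
F(P_j)\ge c\psi\quad\mbox{in }\R^N\times(0,T_n].
\end{equation}
By Lemma~\ref{L1}, this inequality implies
\begin{equation}\label{source}
\varphi(P_j)\le C_2h(\psi),\qquad C_2:=C_0c^{-B}.
\end{equation}
The case $j=0$ is contained in \eqref{psibd}. Assume \eqref{claim} for all indices $i<j$, and suppose that it fails for $j$ at points $(y_n,t_n)$ along a subsequence. By \eqref{source}, \eqref{duh} and \eqref{gap} with $\nu=1$, we have $F(P_j)\ge\psi/2\ge c\psi$ wherever $t/\psi$ is below a fixed constant. Hence $\psi(y_n,t_n)\le Lt_n$ with $L$ independent of $n$.

Let $\mu_n:=\sqrt{t_n}$ and
$$
U_{i,n}:=P_i^{y_n,\mu_n},\qquad V_n(x,t):=\mu_n^{2\sigma}\psi(y_n+\mu_nx,\mu_n^2t)^{-\sigma}.
$$
The functions $V_n$ solve the heat equation and satisfy $V_n\le(M/t)^\sigma$ and $V_n(0,1)\ge L^{-\sigma}$. A subsequence converges locally uniformly in $\R^N\times(0,1]$ to a solution $V$ with the same bounds. The failure of \eqref{claim} means that
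\begin{equation}\label{fail}
U_{j,n}(0,1)>E_{\mu_n}\big(cV_n(0,1)^{-1/\sigma}\big).
\end{equation}
For $i<j$ we have $U_{i+1,n}=U_{0,n}+\lambda_1\cG[\varphi_{\mu_n}(U_{i,n})]$. By \eqref{source}, Lemma~\ref{L1}(i) and \eqref{memory} with $\xi=\mu_n^2t/M$,
\begin{equation}\label{dom}
\varphi_{\mu_n}(U_{i,n})\le Ct^{-B},\qquad\int_0^{t'}e^{(t-s)\Delta}\varphi_{\mu_n}(U_{i,n}(s))\,ds\le Ct^{1-B}(t'/t)^\beta
\end{equation}
for $0<t'\le t\le1$. It follows from \eqref{fail} and \eqref{dom} that $U_{0,n}(0,1)$ is bounded below. On the other hand, $U_{0,n}\le E_{\mu_n}(t/M)$. By the parabolic Harnack inequality, $U_{0,n}$ is locally bounded in $Q_1$ uniformly in $n$. A subsequence therefore converges to a tangent $z$, and $G(z)\ge V^{-1/\sigma}$ by \eqref{psibd}.

Let $Z_i$ be the iterates \eqref{iter} for this $z$, with $\lambda_1$ in place of $\lambda$. Lemma~\ref{L1}(iii), \eqref{dom} and dominated convergence show successively that $U_{i,n}\to Z_i$ pointwise in $Q_1$ for $i\le j$. Since $\Lambda(z)>\lambda_2$, Lemma~\ref{L3} gives $Z_j\le E(\theta V^{-1/\sigma})$.

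For $0<\eta<1/2$, the functions $U_{j,n}(1-\eta)$ are uniformly bounded above, and
$$
U_{j,n}(0,1)\le[e^{\eta\Delta}U_{j,n}(1-\eta)](0)+C\eta .
$$
The map $v\mapsto E(\theta v^{-1/\sigma})$ is concave because $\sigma>a$. Fatou's lemma and Jensen's inequality yield
$$
\limsup_{n\to\infty}U_{j,n}(0,1)\le E\big(\theta V(0,1)^{-1/\sigma}\big)+C\eta .
$$
Since $c<\theta$ and $E$ is strictly decreasing, this contradicts \eqref{fail} for small $\eta$. Thus \eqref{claim} holds.

\medskip\noindent\emph{Step 3. A supersolution.} Put $K:=4\lambda_1AC_1$, where we may assume $K\ge1$, and $\delta:=(\lambda_1-\lambda)/2$. Choose $\epsilon>0$ and then $J\in\mathbb N$ such that
$$
\epsilon C_1\le\frac c2,\qquad\frac{\epsilon K^{B+1}}{2c}\le\delta,\qquad\frac{\lambda_1C_2}J\le\frac\epsilon4 .
$$
These choices do not depend on $n$. Take $n$ so large that \eqref{claim} holds for all $j\le J$, and set
$$
\bar P:=\frac1J\sum_{j=1}^JP_j,\qquad\bar u:=\bar P+\epsilon\,\cG[h(\psi)].
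$$
By \eqref{claim}, \eqref{duh} and \eqref{gap} we have $F(\bar u)\ge c\psi/2$. Moreover, $\bar u=P_0+\cG[k]$ with
$$
k:=\frac{\lambda_1}J\sum_{j=0}^{J-1}\varphi(P_j)+\epsilon h(\psi)\ge\lambda_1\varphi(\bar P)+\frac{3\epsilon}4h(\psi).
$$
Here we used the convexity of $\varphi$ and \eqref{source} for $P_J$. Convexity, the bound $\varphi'\le A/F$ and \eqref{duh} also give
$$
\lambda_1\varphi(\bar P)\ge\lambda_1\varphi(\bar u)-\frac{\epsilon K\psi}{4F(\bar u)}h(\psi).
$$
Where $F(\bar u)\ge K\psi$, the subtracted term is at most $\epsilon h(\psi)/4$. Elsewhere $h(\psi)\le K^Bh(K\psi)\le K^Bf(\bar u)$, so that term is at most $\delta f(\bar u)$. Hence
$$
k\ge\lambda_1\varphi(\bar u)-\delta f(\bar u)+\frac\epsilon2h(T_n).
$$
By Lemma~\ref{L1}(ii), $\lambda_1\varphi\ge(\lambda+\delta)f-C$ on $[0,\infty)$. Since $h(T_n)\to\infty$, we conclude that $k\ge\lambda f(\bar u)$ for large $n$. So $\bar u$ is a supersolution. The solution below it is at most $F^{-1}(ct/(2M))$ and is therefore classical.\qed

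\pf{Proof of Theorem~\ref{T1}(i)} By \eqref{smooth} with $\rho=\sqrt t$, condition \eqref{morrey} implies \eqref{morreyn} for $u_{0,n}=u_0$ and $T_n=1/(n+1)$. The tangents of this sequence are tangents of $u_0$, so Proposition~\ref{P3} applies.\qed

\begin{Lemma}\label{L4}
Let $z$ and $V$ solve the heat equation in $Q_1$. Suppose that $1+az\ge0$, $G(z)^{-r}\le V\le Ct^{-r}$, and $\int V(x,t)\,dx\le m$ for $0<t<1$. Then $\Lambda(z)\ge(m_r/m)^{1/r}$.
\end{Lemma}
\pf{Proof} Let $0<\lambda<\lambda'<(m_r/m)^{1/r}$ and $0<t_0<1$. The function $V(t_0)$ is Lipschitz and integrable, so it tends to zero at infinity. For small $\epsilon>0$ we thus have
$$
\phi:=\big(V(t_0)+\epsilon(1+|x|)^{-N-1}\big)^{-1/r}\in\cD,\qquad\int(\phi/\lambda')^{-r}dx<m_r .
$$
Hence $T(\phi/\lambda')>1$, and $Z=e^{t\Delta}E(\phi)+\lambda'\cG[g(Z)]$ has a finite solution in $Q_1$. The maximum principle gives $z(t_0+t)\le e^{t\Delta}E(\phi)$. So Lemma~\ref{L3} applies to $z(t_0+\cdot)$. It shows that the iterates \eqref{iter}, with the source switched off for $t<t_0$, are at most $E(\theta G(z))$. As $t_0\downarrow0$ they increase to $Z_j$. Therefore $\lim_jZ_j$ is a finite solution, and $\Lambda(z)\ge\lambda$.\qed

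\pf{Proof of Theorem~\ref{T3}(i)} Suppose that the assertion fails. Then there are $u_{0,n}$, $T_n$ and $\rho_n$ satisfying \eqref{time} with $\epsilon=1/n$, such that no classical solution exists in $Q_{T_n}$. In both cases of the theorem, $f'F\le r+1$ on some half-line $[s_1,\infty)$. Define $\psi_n$ and $\gamma_n$ by \eqref{psi} with $u_0=u_{0,n}$ and $b=F(s_1)$. By \eqref{smooth},
\begin{equation}\label{psin}
\psi_n^{-r}\le Ct^{-N/2}T_n^{N/2-r}\le Ct^{-r}\qquad(0<t\le T_n).
\end{equation}

\noindent\underline{\bf Case $r>a$.} Condition \eqref{morreyn} holds with $\sigma=r$. Let $z$ be a tangent of the sequence, obtained from $y_n$ and $\mu_n$, and put $V_n:=\mu_n^{2r}\psi_n(y_n+\mu_nx,\mu_n^2t)^{-r}$. By \eqref{psin}, a subsequence converges to a solution $V\le Ct^{-r}$ of the heat equation. Lemmas~\ref{L1} and \ref{L2} give $G(z)^{-r}\le V$. For fixed $L$ and large $n$ we have $L\mu_n\le\rho_n$, and so
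$$
\int_{B_L(0)}V_n(t)\,dx\le\mu_n^{2r-N}\|F(u_{0,n})^{-r}\|_{ul,\rho_n}+CL^N\mu_n^{2r}\le m+o(1).
$$
Thus $\int V(t)\,dx\le m$, and $\Lambda(z)\ge(m_r/m)^{1/r}>1$ by Lemma~\ref{L4}. This contradicts Proposition~\ref{P3} with $\lambda=1$.

\medskip\noindent\underline{\bf Case $r=a>N/2$.} Fix $\gamma_0\in(0,1)$ with $m':=\gamma_0^{-r}m<m_r$. By \eqref{psin} we have $\gamma_n(\eta T_n)\ge1-C\eta^{1-N/(2r)}\ge\gamma_0$ for a small $\eta>0$ independent of $n$. By Lemma~\ref{L2}, there is a classical solution up to time $\eta T_n$, and at that time it lies below
$$
\hat u_{0,n}:=F^{-1}\big(\gamma_0\psi_n(\eta T_n)\big)\ge s_1 .
$$
Since $F(\hat u_{0,n})\ge T_n/C$, the sequence $(\hat u_{0,n},T_n)$ satisfies \eqref{morreyn} for every $\sigma$. The argument of the first case bounds $\Lambda$ below by $(m_r/m')^{1/r}>1$ on its tangents. Proposition~\ref{P3} gives classical solutions from $\hat u_{0,n}$ in $Q_{T_n}$. By comparison, the solution from $u_{0,n}$ extends beyond $T_n$, which is a contradiction.\qed

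\pf{Proof of Theorem~\ref{T2}(i)} Choose $\rho$ with $\|F(u_0)^{-N/2}\|_{ul,\rho}<m_*$ and apply Theorem~\ref{T3}(i) with $r=N/2$.\qed

\section{Nonexistence of solutions for problem \eqref{P}}\label{S4}
\begin{Proposition}\label{P4}
Let $\lambda>0$ and $T_n\to0$. Suppose that for each $n$, problem \eqref{P} with source $\lambda f$ and initial function $u_{0,n}$ has a solution $u_n$ in $Q_{T_n}$. Then $\Lambda(z)\ge\lambda$ for every tangent $z$ of the sequence.
\end{Proposition}
\pf{Proof} We begin with an a priori bound that goes back to Weissler; see \cite[Section~2]{FHIL}. Let $(x,t)$ be a point where $u_n$ is finite and satisfies the integral equation. For $0\le s\le t$ put
$$
Y(s):=[e^{t\Delta}u_{0,n}](x)+\lambda\int_0^s[e^{(t-s')\Delta}f(u_n(s'))](x)\,ds' .
$$
For a.e. $s$ we have $Y(s)=[e^{(t-s)\Delta}u_n(s)](x)$. Lemma~\ref{L1}(ii) and Jensen's inequality give $Y'\ge\lambda C_0^{-1}\varphi(Y)$. Choose $s_2$ with $\varphi\ge f/2$ on $[s_2,\infty)$, and put $c:=\lambda/(2C_0)$. Since $Y(t)<\infty$, integration yields, for small $t$,
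\begin{equation}\label{weissler}
Y(s)\le\max\{s_2,F^{-1}(c(t-s))\}\qquad(0\le s<t).
\end{equation}

Now let $z$ be the limit of $z_n:=(e^{t\Delta}u_{0,n})^{y_n,\mu_n}$. Put $U_n:=u_n^{y_n,\mu_n}$ and $Z:=\liminf U_n$. Then $U_n=z_n+\lambda\cG[f_{\mu_n}(U_n)]$. By Lemma~\ref{L1}(iii) and Fatou's lemma,
$$
Z\ge z+\lambda\cG[g(Z)]\quad\mbox{a.e. in }Q_1 .
$$
Rescaling \eqref{weissler} and using Fatou's lemma again, we obtain
$$
z(x,t)+\lambda\int_0^s[e^{(t-s')\Delta}g(Z(s'))](x)\,ds'\le E(c(t-s))
$$
for a.e. $(x,t)\in Q_1$ and all $s<t$. Hence $Z$ is finite a.e., and $\Lambda(z)\ge\lambda$.\qed

\pf{Proof of Theorem~\ref{T1}(ii)} If a solution exists and $z$ is a tangent of $u_0$ with scales $\mu_n$, apply Proposition~\ref{P4} with $u_{0,n}=u_0$ and $T_n=\mu_n^2$. This gives $\lambda\le\Lambda(z)$, and so $\lambda\le\lambda_*(u_0)$.\qed

\begin{Remark}\label{R4}\rm
Let $1<A<1+N/2$, and let $u_0$ be radially nonincreasing and admit a solution. For $|x|^2=t$ small, \eqref{weissler} with $s=0$ gives $u_0(x)\le C[e^{t\Delta}u_0](0)\le CF^{-1}(c|x|^2)$. By Lemma~\ref{L1}(iv), $F^{-1}$ is regularly varying of index $-a<0$ at zero. Therefore $F(u_0(x))\ge c'\min\{|x|^2,1\}$, and \eqref{morrey} holds for $a<\sigma<N/2$.
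\end{Remark}

\pf{Proof of Theorem~\ref{T3}(ii)} Choose $\phi_0\in\cD$ and $\lambda\in(0,1)$ such that $T(\phi_0)\le1$ and $\phi:=\lambda\phi_0$ satisfies $\int\phi^{-r}dx<m$. Put $z:=e^{t\Delta}E(\phi)$. If $\Lambda(z)>\lambda$, then by Lemma~\ref{L3} the iterates \eqref{iter} are uniformly bounded above in $Q_1$. This would give $T(\phi_0)=T(\phi/\lambda)>1$. Hence $\Lambda(z)\le\lambda<1$. For $\mu>0$ define
$$
u_{0,\mu}(x):=F^{-1}\big(\min\{\mu^2\phi(x/\mu),F(1)\}\big).
$$
This function is continuous and equals $1$ outside a compact set, and
$$
\mu^{2r-N}\int\big(F(u_{0,\mu})^{-r}-F(1)^{-r}\big)\,dx\le\int\phi^{-r}dx<m .
$$
Under \eqref{scale} with $y=0$ it becomes $E_\mu(\min\{\phi,F(1)/\mu^2\})$. These functions converge pointwise to $E(\phi)$ as $\mu\to0$ and are uniformly bounded above. They are at least $1-\phi$, because $E_\mu$ is convex with $E_\mu(1)=0$ and $E_\mu'(1)=-1$. So $z$ is a tangent of $(u_{0,\mu_n},\mu_n^2)$ for every sequence $\mu_n\to0$. By Proposition~\ref{P4}, there is no solution from $u_{0,\mu}$ in $Q_{\mu^2}$ for small $\mu$. Take $\mu=\sqrt T$.\qed

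\pf{Proof of Theorem~\ref{T2}(ii)} Theorem~\ref{T3}(ii) provides functions $u_{0,j}\ge1$ without solutions in $Q_{1/j}$, such that
$$
v_j:=F(u_{0,j})^{-N/2}-F(1)^{-N/2}
$$
is bounded, has compact support, and satisfies $\int v_j\,dx\le m_*+2^{-j}$. Translate them so that the supports are at mutual distances greater than $2$, and put $u_0:=\sup_ju_{0,j}$. A solution from $u_0$ would be a supersolution for each $u_{0,j}$, so none exists on any time interval.

A ball of radius $\rho\le1$ meets at most one support. Since each $v_j$ is bounded, $\kappa(u_0)\le m_*$. If $A<1+N/2$, equality holds by part (i). If $A\ge1+N/2$, then $m_*=0$ by Theorem~\ref{T4}, whose proof below is independent of this section. In that case $\sum v_j\in L^1(\R^N)$, and $F(u_0)^{-N/2}\in\mathcal L^1_{ul}$.\qed

\section{Estimates of the constants}\label{S5}
In this section $\tau$ denotes the solution of \eqref{tau} with $\lambda=1$ and $\tau(0)=\phi\in\cD$.

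\pf{Proof of Theorem~\ref{T4}} \emph{The bounds \eqref{boundsr}.} In Lemma~\ref{L2} for \eqref{M} we have $\psi^{-r}\le(4\pi t)^{-N/2}\int\phi^{-r}dx$. If $\int\phi^{-r}dx$ is below the left side of \eqref{boundsr}, then $\gamma(1)>0$, and so $T(\phi)>1$.

For the other bound let $\Phi:=(1+1/r)^{-N/2}e^{|x|^2/(4(r+1))}$. Then $[e^\Delta\Phi](0)=1$, and $\int\Phi^{-r}dx$ equals the right side of \eqref{boundsr}. Since $\tau\le e^{t\Delta}\phi-t$, the function $\phi=\min\{\Phi,n(1+|x|)^4\}$ has $T(\phi)\le1$. Let $n\to\infty$.

\medskip\noindent\emph{The lower bound in \eqref{bounds}.} We combine the classical energy argument with the sharp inequality of Weinstein \cite{We},
\begin{equation}\label{GN}
\int|W|^{2+\frac4N}dx\le\frac{N+2}N\Big(\frac{\|W\|_2}{\|R\|_2}\Big)^{\frac4N}\|\nabla W\|_2^2 .
\end{equation}
Let $\int\phi^{-N/2}dx<(8D/N)^{N/2}\|R\|_2^2$, and suppose that $T:=T(\phi)<\infty$. For $q\ge N/2$, the function $W:=\tau^{-q/2}$ satisfies
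$$
\partial_tW^2-\Delta W^2+\frac{4(q+1-A)}q|\nabla W|^2=q\,\frac{W^2}\tau .
$$
On compact subintervals of $[0,T)$ the function $1/\tau$ is bounded, so $W^2\le Ce^{t\Delta}\phi^{-q}$. Integration against cut-off functions therefore gives
\begin{equation}\label{energy}
\frac d{dt}\|W\|_2^2+\frac{4(q+1-A)}q\|\nabla W\|_2^2=q\int\frac{W^2}\tau\,dx .
\end{equation}
For $q=N/2$ the coefficient on the left is $4(N+2)D/N$, and the right side is $\frac N2\int W^{2+4/N}dx$. By \eqref{GN} and the assumption on $\phi$, the norm $\|W\|_2$ does not increase and $\int_0^T\|\nabla W\|_2^2\,dt<\infty$. Using \eqref{GN} again, we find $\tau^{-1}\in L^{(N+2)/2}(Q_T)$.

Now take $q=(N+2)/2$. By H\"older's inequality, \eqref{GN} and Young's inequality,
$$
\int\frac{W^2}\tau\,dx\le\|\tau^{-1}\|_q\|W\|_{2+4/N}^2\le\epsilon\|\nabla W\|_2^2+C_\epsilon\|\tau^{-1}\|_q^q\|W\|_2^2 .
$$
Gronwall's lemma shows that $\int\tau^{-q}dx$ is bounded on $[0,T)$. Lemma~\ref{L2} with $r=q>N/2$, applied from a time close to $T$, then extends the solution beyond $T$. This contradiction proves the lower bound.

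\medskip\noindent\emph{The upper bound in \eqref{bounds}, and the case $D\le0$.} We use a Gaussian test function with a drift. Put $k:=1/(N+2)$ and
$$
\ell(t):=1+\big(4Ak(1-k)-1\big)t,\qquad I:=\{t>0:\ell(t)>0\}.
$$
On $I$ let $\omega$ solve $\omega'=-2ANk^2\omega/\ell$ with $\omega(0)=1$, and set
$$
\zeta:=\omega\,(4\pi\ell)^{-N/2}e^{-|x|^2/(4\ell)},\qquad X:=kx/\ell .
$$
A direct computation gives
$$
\partial_t\zeta+\Delta\zeta+2A\operatorname{div}(\zeta X)+A|X|^2\zeta=0,\qquad(\omega\ell)'=-D\omega .
$$
As $\int_Idt/\ell=\infty$, the second identity shows that $\int_I\omega\,dt$ equals $1/D$ if $D>0$ and is infinite if $D\le0$. By the first identity and \eqref{tau},
$$
\frac d{dt}\int\tau\zeta\,dx=-\omega-A\int\frac{|\nabla\tau-\tau X|^2}\tau\,\zeta\,dx .
$$
Consequently $T(\phi)=\infty$ implies
\begin{equation}\label{test}
\int_I\omega\,dt+A\int_I\!\int\frac{|\nabla\tau-\tau X|^2}\tau\,\zeta\,dx\,dt\le[e^\Delta\phi](0).
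\end{equation}
If $D\le0$, every $\phi\in\cD$ thus leads to blow-up, and $m_*=0$.

Let $D>0$ and $\Phi:=D^{-1}(1+2/N)^{-N/2}e^{k|x|^2/2}$. Then $[e^\Delta\Phi](0)=1/D$, and $\bar m:=\int\Phi^{-N/2}dx$ is the right side of \eqref{bounds}. For large $n$,
$$
\phi_n:=\Big(1+\frac1n\Big)\min\{\Phi,e^n(1+|x|)^4\}\in\cD\quad\mbox{satisfies}\quad\int\phi_n^{-N/2}dx<\bar m .
$$
It remains to exclude that $T(\phi_n)=\infty$ for all large $n$. In that case the double integral in \eqref{test} for the corresponding solutions $\tau_n$ tends to zero. Moreover,
$$
\min\{\Phi(0),1\}-t\le\tau_n\le2e^{t\Delta}\Phi\quad\mbox{for small }t .
$$
By interior estimates for $E(\tau_n)$, a subsequence converges in $C^{2,1}_{loc}(Q_{t_0})$, for some $t_0>0$, to a positive solution $\tau$ of \eqref{tau} with $\nabla\tau=\tau X$. Hence $\tau=\alpha(t)e^{k|x|^2/(2\ell(t))}$. Equation \eqref{tau} would then say that $e^{-k|x|^2/(2\ell)}$ is a polynomial in $x$, which is absurd. Thus $m_*<\bar m$.\qed

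\begin{Remark}\label{R5}\rm
We have $\|R\|_2^2=\sqrt3\,\pi/2$ for $N=1$, and numerically $\|R\|_2^2\approx11.70$ for $N=2$ \cite{We}. For $N\ge3$, H\"older's inequality and the sharp Sobolev inequality \cite{Ta} show that the optimal constant $\frac{N+2}N\|R\|_2^{-4/N}$ in \eqref{GN} is at most $(\Gamma(N)/\Gamma(N/2))^{2/N}/(\pi N(N-2))$. Hence
\begin{equation}\label{sob}
\Big(\frac8N\Big)^{\frac N2}\|R\|_2^2\ge(8\pi N)^{\frac N2}\Big(1-\frac4{N^2}\Big)^{\frac N2}\frac{\Gamma(N/2)}{\Gamma(N)}.
\end{equation}
By Stirling's formula, the right side is asymptotic to $\sqrt2\,(4\pi e)^{N/2}$ as $N\to\infty$. The coefficient of $D^{N/2}$ on the right of \eqref{bounds} is asymptotic to $\sqrt e\,(4\pi e)^{N/2}$.
\end{Remark}

\section{Applications}\label{S6}
Bounded parts of $u_0$ do not contribute to $\kappa(u_0)$. In computing it we may therefore replace $F$ by any asymptotically equivalent function.

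\subsection{Case $f(u)=u^p+u^q$ with $p>q>1$}
Here $A=p/(p-1)$ and $F(s)^{-1}\sim(p-1)s^{p-1}$. Let $p>1+2/N$. By Theorem~\ref{T2}, a classical solution exists if
$$
\lim_{\rho\to0}\big\|u_0^{N(p-1)/2}\big\|_{ul,\rho}<(p-1)^{-N/2}\,m_*\Big(N,\frac p{p-1}\Big),
$$
and this is false with $\le$ in place of $<$. The threshold does not depend on $q$.

For $N\ge3$ and $p=(N+2)/(N-2)$, that is, $A=(N+2)/4$, we can be more precise:
\begin{equation}\label{sobcase}
\Big(1-\frac4{N^2}\Big)^{\frac N2}\le\frac{m_*\,\Gamma(N)}{(4\pi N)^{N/2}\,\Gamma(N/2)}\le1 .
\end{equation}
The lower bound is \eqref{bounds} and \eqref{sob} with $D=1/2$. For the upper bound, note that $\phi:=(1+|x|^2)^2/(4N)$ is a stationary solution of \eqref{tau} with $\lambda=1$, and that $\int\phi^{-N/2}dx=(4\pi N)^{N/2}\Gamma(N/2)/\Gamma(N)$. While it is positive, $\phi-\epsilon t$ is a supersolution of \eqref{tau} with $\lambda=1+\epsilon$. Hence $T(\phi/(1+\epsilon))<\infty$ for every $\epsilon>0$, and \eqref{sobcase} follows. Both ends of \eqref{sobcase} tend to $1$ as $N\to\infty$, so the critical mass is asymptotically explicit in this case.

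\subsection{Case $f(u)=e^{u^2}$}
Here $A=1$ and $F(s)^{-1}\sim2se^{s^2}$. A classical solution exists if
$$
\lim_{\rho\to0}\big\|u_0^{N/2}e^{Nu_0^2/2}\big\|_{ul,\rho}<2^{-N/2}\,m_*(N,1),
$$
and again equality does not suffice. The corresponding result in \cite{FI} requires this limit to be zero. For $N=2$, Theorem~\ref{T4} places the threshold for $u_0e^{u_0^2}$ in the interval $[\|R\|_2^2,4\pi)$, that is, between $11.70$ and $12.57$.

\end{document}
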